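\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ep}{\epsilon}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\dev}{\mathrm{dev}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\BM}{\texttt{BarrierMinor}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\avg}{avg}

\title{Optimal-Size Spectral Subspace Sparsifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
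Li and Schild showed that every weighted graph has a reweighted minor with $O(d\log d/\ep^2)$ edges that preserves the quadratic form of the Laplacian pseudoinverse, within a factor of $1\pm\ep$, on a given $d$-dimensional subspace. We improve this bound to
\[
O\left(\min\left\{\frac{d}{\ep^2},\frac{d^2}{\ep}\right\}\right)
\]
and show that the new bound is optimal up to a constant factor whenever $\ep\ge d^{-O(1)}$. The dependence on $1/\ep$ therefore changes from quadratic to linear at $\ep=1/d$. For all $\ep\ge\exp(-d^{1/3})$, the bound is optimal up to a factor of $\ep^{-O(1/\log d)}$ and a constant. A sparsifier with $O(d/\ep^2)$ edges can be found deterministically in polynomial time.

The lower bound holds for graphs of treewidth two. It also shows that, although the quadratic form has only $O(d^2)$ parameters, a minor that preserves it exactly may need $2^{\Omega(\sqrt d)}$ edges.
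\end{abstract}

\section{Introduction}

A spectral sparsifier has to keep at least a spanning tree of its input. If only a low-dimensional family of electrical flows is of interest, one can also contract edges and aim for a graph whose size depends only on that dimension. Li and Schild \cite{LS18} formalized this as follows.

\begin{definition}[Spectral subspace sparsifiers \cite{LS18}]
Let $G$ be a connected weighted graph, let $\mc S\subseteq\R^{V(G)}$ be a subspace orthogonal to the all-ones vector, and let $\ep\in(0,1)$. Let $H$ be a connected graph obtained from $G$ by contracting, deleting, and reweighting edges. For $x\in\R^{V(G)}$, form $x_H\in\R^{V(H)}$ by adding up the entries of $x$ over each contracted set of vertices. Then $H$ is an \emph{$(\mc S,\ep)$-spectral subspace sparsifier} for $G$ if
\[
(1-\ep)\,x^TL_G^+x\le x_H^TL_H^+x_H\le(1+\ep)\,x^TL_G^+x\qquad\text{for all }x\in\mc S.
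\]
\end{definition}

Connectivity ensures that $x_H^TL_H^+x_H$ is the energy of the electrical flow with demand $x_H$. Let $N(d,\ep)$ be the least integer such that a sparsifier with at most $N(d,\ep)$ edges exists for every $G$ and every $\mc S$ of dimension at most $d$. The main theorem of \cite{LS18} is that $N(d,\ep)=O(d\log d/\ep^2)$.

When $\mc S$ consists of the demands supported on a set of terminals, $H$ is an approximate Schur complement that is also a minor of $G$. Forster, Goranci, Liu, Peng, Sun, and Ye \cite{FGLPSY21} gave a distributed construction of such minors and used it to solve Laplacian systems. Bravo-Hermsdorff and Gunderson \cite{BG19} studied a related reduction that preserves $L_G^+$ in expectation. To our knowledge, the size bound of \cite{LS18} has not been improved. The corresponding questions for distances and for multicommodity flows are studied in \cite{CGH16} and \cite{KM23}.

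For reweighted subgraphs, the logarithm was removed by Batson, Spielman, and Srivastava \cite{BSS12}. Other proofs use regret minimization \cite{ALO15} or discrepancy theory \cite{RR20,LWZ25,V26}. These results concern a sum of $d\times d$ positive semidefinite matrices, which is linear in the weights. In that setting $O(d/\ep^2)$ terms suffice, and by Carath\'eodory's theorem $\binom{d+1}{2}$ terms suffice with no error at all. Our problem is not linear, because changing one edge reroutes the current on the others. We show that the first of these two bounds carries over to minors and that the second does not.

\subsection{Our Results}

We prove two upper bounds. The first removes the logarithm from the theorem of \cite{LS18}.

\begin{theorem}\label{thm:linear}
For all $d\ge1$ and $\ep\in(0,1)$, $N(d,\ep)=O(d/\ep^2)$. A deterministic algorithm finds a sparsifier of this size using polynomially many arithmetic operations.
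\end{theorem}

The second is stronger when $\ep<1/d$.

\begin{theorem}\label{thm:small-error}
For all $d\ge1$ and $\ep\in(0,1)$, $N(d,\ep)=O(d^2/\ep)$.
\end{theorem}

We complement them with a lower bound.

\begin{theorem}\label{thm:lower}
There is an absolute constant $C$ such that for all $d\ge2$ and $\exp(-d^{1/3})\le\ep<1$,
\[
N(d,\ep)\ge C^{-1-\frac{\log(1/\ep)}{\log d}}\cdot\min\left\{\frac{d}{\ep^2},\frac{d^2}{\ep}\right\}.
\]
This holds even for graphs of treewidth at most two. Moreover, for some such graphs and subspaces of dimension at most $d$, every sparsifier with zero error has $2^{\Omega(\sqrt d)}$ edges.
\end{theorem}

Together, these theorems determine $N(d,\ep)$ for every inverse polynomial error.

\begin{corollary}\label{cor:tight}
Fix any $a\ge1$. With implied constants depending only on $a$,
\[
N(d,\ep)=\begin{cases}\Theta(d/\ep^2)&\text{if }1/d\le\ep<1,\\ \Theta(d^2/\ep)&\text{if }d^{-a}\le\ep\le1/d.\end{cases}
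\]
\end{corollary}

For example, $N(d,1/d)=\Theta(d^3)$, whereas a subgraph sparsifier of a $d$-vertex graph never needs more than $d^2$ edges. Applying the upper bounds to the demands supported on $k$ terminals gives the following. Here $SC$ denotes the Schur complement, whose pseudoinverse has the same quadratic form as $L_G^+$ on those demands.

\begin{corollary}
For every set $S$ of $k$ vertices of $G$, there is a reweighted minor $H$ with $O(\min\{k/\ep^2,k^2/\ep\})$ edges in which these vertices remain distinct and
\[
(1+\ep)^{-1}SC(G,S)\preceq SC(H,S)\preceq(1-\ep)^{-1}SC(G,S).
\]
In particular, $H$ is planar if $G$ is.
\end{corollary}

We do not determine $N(d,\ep)$ up to a constant factor when $\ep=d^{-\omega(1)}$, and we do not know whether it stays bounded as $\ep\to0$ for every fixed $d$. Some restriction on the range in Theorem \ref{thm:lower} is necessary, since $N(1,\ep)=1$: keep and reweight one spanning tree edge that carries flow, and contract the rest of the tree. Our lower bound uses general subspaces and does not apply to the terminal case. Theorem \ref{thm:small-error} is an existence result, and we have not optimized constants.

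\subsection{Technical Overview}

In a suitable basis of $\mc S$, the quadratic form of the current minor is a $d\times d$ matrix $A$ that starts at the identity. As in \cite{LS18}, eliminating an edge is a rank one update to $A$, and a typical update has norm $O(d/m)$ when $m$ edges remain. Their analysis treats the updates as a matrix martingale, and the logarithm comes from the matrix Freedman inequality.

To prove Theorem \ref{thm:linear}, we instead choose each update using the barrier function of \cite{BSS12}, in a regularized form like that of \cite{ALO15}. Every edge can be eliminated by an update whose negative can also be realized, usually by reweighting the same edge. The first-order effects of these two updates cancel. So either the elimination is cheap, or the opposite update lowers the potential.

To prove Theorem \ref{thm:small-error}, we change a constant fraction of the edges at once, as in the partial coloring method \cite{RR20}. We minimize the error minus a convex reward over a cube of weights; an objective with a linear reward is used for subgraph sparsification in \cite{V26}. At a minimizer, we look at directions that leave $A$ unchanged to first order. In a linear problem these directions are free. Here they have a second-order cost, which is a quadratic form of norm $O(1/m)$. Its diagonal is proportional to the gradient, so stationarity makes the diagonal small compared with the curvature of the reward. Imposing $d^2$ linear constraints changes the trace by only $O(d^2/m)$, and this is the error we incur. The use of a trace bound to find a good direction follows \cite{PV23,LWZ25}.

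For the lower bound, consider $b$ parallel paths of length two, and inject a unit of current at the midpoint of each. Let $\xi_i$ measure how unevenly the $i$th unit divides between the two ends. The off-diagonal entries of $A$ reveal $\sum_{i\ne i'}\xi_i\xi_{i'}=(\sum_i\xi_i)^2-\sum_i\xi_i^2$. If both this quantity and $\sum_i\xi_i$ are preserved, then every $\xi_i$ is preserved. The first measurement can be shared by many copies of the gadget. The second needs only one entry of $A$ per copy, so there is room for $\Omega(d^2)$ copies. This gives $d^3$ edges when $b\approx d$. For smaller errors we nest the gadget inside itself and recover the weights one level at a time, losing a constant factor per level.

\section{Preliminaries}

\subsection{Graphs and Laplacians}

Graphs are connected and may have parallel edges. Loops are deleted as soon as they appear. An edge $e$ has weight $w_e>0$ and resistance $1/w_e$. We write $L_H=B^TWB$, where $B$ is the signed edge-vertex incidence matrix and $W=\diag(w)$. For matrices, $\|\cdot\|$ is the operator norm. For a vector $y$, let $D_y:=\diag(y)$.

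Deletion and contraction are limits of reweightings. We prove the following standard fact in Appendix \ref{app:limit}.

\begin{fact}\label{fact:limit}
Let $H$ be a connected reweighted minor of $G$. Let $G_\tau$ be the reweighting of $G$ in which deleted edges have weight $\tau$, contracted edges have weight $1/\tau$, and all other edges have their weight in $H$. Then $x^TL_{G_\tau}^+x\to x_H^TL_H^+x_H$ as $\tau\to0$, for every $x\perp\mathbf 1$.
\end{fact}

For the upper bounds, let $d=\dim\mc S$ and let $Y$ be a matrix whose columns form a basis of $\mc S$ with $Y^TL_G^+Y=I$. For a minor $H$, let $Y_H$ have columns $y_H$, where $y$ ranges over the columns of $Y$, and let
\[
A_H:=Y_H^TL_H^+Y_H.
\]
Then $H$ is an $(\mc S,\ep)$-spectral subspace sparsifier if and only if $\|A_H-I\|\le\ep$.

\subsection{Leverage scores and low rank updates}

For a minor $H$, define
\[
\Pi:=W^{1/2}BL_H^+B^TW^{1/2}\qquad\text{and}\qquad U:=W^{1/2}BL_H^+Y_H.
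\]
The matrix $\Pi$ is an orthogonal projection. Its diagonal entry $\ell_e\in(0,1]$ is the \emph{leverage score} of $e$, which equals $1$ exactly when $e$ is a bridge. Let $u_e^T$ be the row of $U$ indexed by $e$. Then
\begin{equation}\label{eq:sum}
\sum_eu_eu_e^T=U^TU=A_H.
\end{equation}
For $F\subseteq E(H)$, let $U_F$ consist of the rows of $U$ in $F$, and let $\Pi_F$ be the corresponding principal submatrix of $\Pi$.

\begin{proposition}\label{prop:update}
Let $y\in\R^F$ with $y_e<1$ for all $e\in F$.
\begin{itemize}
\item (Weights) Multiplying the weight of each $e\in F$ by $1-y_e$ adds $U_F^TD_y(I-\Pi_FD_y)^{-1}U_F$ to $A_H$.
\item (Resistances) Multiplying the resistance of each $e\in F$ by $1-y_e$ subtracts\\ $U_F^TD_y(I-(I-\Pi_F)D_y)^{-1}U_F$ from $A_H$.
\end{itemize}
\end{proposition}

\begin{proof}
The first statement is the Woodbury formula on the orthogonal complement of $\mathbf 1$, where both Laplacians are invertible. For the second, apply the first with $-D_y(I-D_y)^{-1}$ in place of $D_y$.
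\end{proof}

\begin{proposition}\label{prop:pair}
For every edge $e$ of $H$, there are a number $t\in[-2,2]$ and connected reweighted minors $H^+,H^-$ of $H$ such that $A_{H^\pm}=A_H\pm t\,u_eu_e^T$ and $H^+$ has fewer edges than $H$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:update}, multiplying $w_e$ by $1-y$ adds $\frac{y}{1-\ell_ey}u_eu_e^T$ to $A_H$. As $y$ ranges over $(-\infty,1)$, the coefficient ranges over $(-1/\ell_e,1/(1-\ell_e))$. By Fact \ref{fact:limit}, contracting $e$ realizes the left endpoint, and deleting $e$ realizes the right endpoint if $\ell_e<1$. Take $t=1/(1-\ell_e)$ if $\ell_e\le1/2$, and $t=-1/\ell_e$ otherwise. This is the endpoint closest to zero, so $-t$ can also be realized.
\end{proof}

\subsection{Restricted invertibility}

We use the following special case of the restricted invertibility theorem.

\begin{theorem}[Theorem 2 of \cite{SS12}, applied to a projection with parameter $1/2$]\label{thm:ri}
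If $P\in\R^{m\times m}$ is an orthogonal projection of rank $r$, then $P$ has a principal submatrix of order at least $\lfloor r/4\rfloor$ whose eigenvalues are all at least $r/(4m)$.
\end{theorem}

\section{Existence of linear-size sparsifiers}

In this section, we prove Theorem \ref{thm:linear}. Let $\eta:=\ep^2/(32d)$. For a minor $H$ and a number $z>\|X\|$, where $X:=A_H-I$, define the potential
\[
\Psi(z,H):=z+\eta\tr(zI-X)^{-1}+\eta\tr(zI+X)^{-1}.
\]
Whenever it is defined, $\Psi(z,H)>\|A_H-I\|$. Let $\delta_m:=3000d/(\ep m^2)$.

\begin{proposition}\label{prop:step}
Suppose that $H$ has $m\ge512d/\ep$ edges and that $\Psi(z,H)\le\ep$. Then there is an edge $e$ for which the minors $H^\pm$ of Proposition \ref{prop:pair} satisfy $\|A_{H^\pm}-I\|<z+\delta_m$ and
\[
\tfrac12\Psi(z+\delta_m,H^+)+\tfrac12\Psi(z+\delta_m,H^-)\le\Psi(z,H)+\delta_m.
\]
\end{proposition}

\begin{proof}
Write $\delta=\delta_m$, and let
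\[
P:=((z+\delta)I-X)^{-1},\qquad Q:=((z+\delta)I+X)^{-1},\qquad\tau:=\tr(P^2+Q^2).
\]
Since $\frac1x-\frac1{x+\delta}\ge\frac{\delta}{(x+\delta)^2}$ for $x>0$,
\begin{equation}\label{eq:shift}
\Psi(z+\delta,H)\le\Psi(z,H)+\delta-\eta\delta\tau.
\end{equation}
The hypothesis gives $A_H\preceq2I$ and $\tr(P+Q)\le\ep/\eta=32d/\ep$. Let $\alpha_e:=u_e^T(P+Q)u_e$ and $\beta_e:=u_e^T(P^2+Q^2)u_e$. By \eqref{eq:sum}, $\sum_e\alpha_e\le64d/\ep$ and $\sum_e\beta_e\le2\tau$. By Markov's inequality, some edge $e$ has both
\[
\alpha_e\le\frac{128d}{\ep m}\le\frac14\qquad\text{and}\qquad\beta_e\le\frac{4\tau}{m}.
\]
Write $u=u_e$, and take $t$ from Proposition \ref{prop:pair}. Since $|t|\alpha_e\le1/2$, the matrices $P^{-1}\pm tuu^T$ and $Q^{-1}\pm tuu^T$ are positive definite. This proves the norm bound. By Sherman--Morrison,
\[
\frac12\sum_{\pm}\tr(P^{-1}\pm tuu^T)^{-1}-\tr P=\frac{t^2(u^TPu)(u^TP^2u)}{1-t^2(u^TPu)^2}\le\frac{16}{3}\alpha_e\,u^TP^2u,
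\]
and the same holds for $Q$. The average potential of $H^\pm$ at $z+\delta$ therefore exceeds $\Psi(z+\delta,H)$ by at most
\[
\frac{16}{3}\eta\alpha_e\beta_e\le\frac{8192}{3}\cdot\frac{\eta d\tau}{\ep m^2}\le\eta\delta\tau.
\]
Combining this with \eqref{eq:shift} completes the proof.
\end{proof}

\begin{algorithm}[H]
\DontPrintSemicolon
\caption{$\BM(G,\mc S,\ep)$}
\KwIn{a weighted graph $G$, a $d$-dimensional subspace $\mc S$, and $\ep\in(0,1)$}
\KwOut{an $(\mc S,\ep)$-spectral subspace sparsifier for $G$}
$H\gets G$, \ $z\gets\ep/4$, \ $m_0\gets\lceil18000d/\ep^2\rceil$\;
\While{$m:=|E(H)|>m_0$}{
    find $H^+$ and $H^-$ as in Proposition \ref{prop:step}\;
    \eIf{$\Psi(z+\delta_m,H^+)\le\Psi(z,H)+3\delta_m$}{$H\gets H^+$\;}{$H\gets H^-$\;}
    $z\gets z+\delta_m$\;
}
\Return{$H$}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
\textbf{Approximation bound.} Initially, $\Psi=\ep/4+8\eta d/\ep=\ep/2$. An iteration that chooses $H^+$ raises $\Psi$ by at most $3\delta_m$, and this happens at most once for each value of $m$. By Proposition \ref{prop:step}, an iteration that chooses $H^-$ lowers $\Psi$ by at least $\delta_m$. Inductively, the hypotheses of that proposition hold in every iteration, because
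\[
\Psi\le\frac\ep2+3\sum_{m>m_0}\delta_m\le\frac\ep2+\frac{9000d}{\ep m_0}\le\ep.
\]
In particular, the output satisfies $\|A_H-I\|\le\ep$.

\textbf{Number of edges and runtime.} At most $|E(G)|$ iterations choose $H^+$. Since $\Psi$ stays positive, at most $\ep/\delta_{|E(G)|}=O(|E(G)|^2)$ iterations choose $H^-$. So the loop ends, with at most $m_0$ edges. Each iteration needs a constant number of products and inversions of matrices of order $O(|E(G)|)$.
\end{proof}

\section{Better dependence on the error}

In this section, we prove Theorem \ref{thm:small-error}. It follows from a partial coloring lemma for the matrix function in Proposition \ref{prop:update}.

\begin{lemma}\label{lem:coloring}
There are absolute constants $\theta\in(0,1)$ and $C_1$ with the following property. Let $k\ge C_1d^2$, let $U\in\R^{k\times d}$ have $\|U\|\le1$, and let $T\in\R^{k\times k}$ be symmetric with $\|T\|\le7/8$. Define
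\[
\mc A(y):=U^TD_y(I-TD_y)^{-1}U.
\]
Then some $y\in[-1,1]^k$ has at least $\theta k$ coordinates equal to $1$ and satisfies $\|\mc A(y)\|\le C_1d^2/k$.
\end{lemma}

\subsection{Proof of the partial coloring lemma}

For $y\in[-1,1]^k$, let $R:=(I-TD_y)^{-1}$, $Z:=RU$, and $\Sigma:=RT$. The Neumann series shows that $\mc A(y)$ and $\Sigma$ are symmetric, that $\|Z\|\le8$, and that $\|\Sigma\|\le7$. In a direction $v\in\R^k$, the derivative of $R$ is $\Sigma D_vR$. Since $I+D_y\Sigma=R^T$, the first two derivatives of $\mc A$ in direction $v$ are
\begin{equation}\label{eq:derivs}
\mc A'=Z^TD_vZ\qquad\text{and}\qquad\mc A''=2Z^TD_v\Sigma D_vZ.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:coloring}]
Set
\[
\rho(t):=e^{28t},\qquad\Gamma:=e^{28},\qquad\theta:=\frac1{4\Gamma},\qquad C_2:=\frac{10\Gamma}{\theta^2},\qquad\gamma:=\frac{C_2d^2}{k^2},
\]
and $C_1:=784\Gamma C_2$. On the space of symmetric $d\times d$ matrices, let $\phi$ be the convolution of the operator norm with a smooth probability density supported in the ball of radius $\gamma k/8$. Then $\phi$ is smooth, is $1$-Lipschitz in the operator norm, and differs from that norm by at most $\gamma k/8$. Let $y$ minimize
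\[
f(y):=\phi(\mc A(y))-\gamma\sum_{e=1}^k\rho(y_e)
\]
over $[-1,1]^k$.

\textbf{Error bound.} The inequality $f(y)\le f(0)$ gives
\[
0\le\|\mc A(y)\|\le\gamma\Big(\sum_e\rho(y_e)-\frac{3k}4\Big).
\]
Hence $\|\mc A(y)\|\le\gamma\Gamma k\le C_1d^2/k$ and $\sum_e\rho(y_e)\ge3k/4$. Coordinates equal to $-1$ contribute at most $k/4$ to this sum, and every coordinate contributes at most $\Gamma$. So at least $k/(2\Gamma)=2\theta k$ coordinates are greater than $-1$.

\textbf{Number of fractional coordinates.} It remains to show that fewer than $\theta k$ coordinates lie in $(-1,1)$. Suppose otherwise. Let $M$ be the gradient of $\phi$ at $\mc A(y)$. The Lipschitz bound gives $\tr|M|\le1$. Let $z_e^T$ be the rows of $Z$, and let $\mu_e:=z_e^T|M|z_e$. Then $\sum_e\mu_e\le\|Z\|^2\le64$. So there is a set $J$ of at least $\theta k/2$ fractional coordinates, each with $\mu_e\le128/(\theta k)$.

Define $Q\in\R^{J\times J}$ by $Q_{ee'}:=2\Sigma_{ee'}z_e^TMz_{e'}$. By \eqref{eq:derivs}, $v^TQv=\tr(M\mc A'')$ for $v\in\R^J$. Since $-14Z^TD_v^2Z\preceq\mc A''\preceq14Z^TD_v^2Z$, we have $|v^TQv|\le14\sum_e\mu_ev_e^2$. Thus
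\[
\|Q\|\le\frac{1792}{\theta k}.
\]
For $e\in J$, the condition $\partial f/\partial y_e=0$ reads $z_e^TMz_e=\gamma\rho'(y_e)$. Therefore $Q_{ee}\le14\gamma\rho'(y_e)=\gamma\rho''(y_e)/2$. Let $K:=Q-\gamma\diag(\rho''(y_e))_{e\in J}$. Since $784/\Gamma\le\rho''\le784\Gamma$ on $[-1,1]$,
\begin{equation}\label{eq:K}
\tr K\le-\frac{196\,\theta k\gamma}{\Gamma}\qquad\text{and}\qquad\|K\|\le\frac{1792}{\theta k}+784\Gamma\gamma.
\end{equation}

The vectors $v\in\R^J$ with $Z^TD_vZ=0$ form a subspace of codimension at most $d^2$. In such a direction the Hessian of $\phi$ does not contribute, so the second derivative of $f$ is $v^TKv$. This is nonnegative because $y$ is a minimizer. So $K$ has at most $d^2$ negative eigenvalues, and $\tr K\ge-d^2\|K\|$. Substituting \eqref{eq:K} and multiplying by $k/d^2$ gives
\[
\frac{1960}{\theta}=\frac{196\,\theta C_2}{\Gamma}\le\frac{1792}{\theta}+\frac{784\Gamma C_2d^2}{k}\le\frac{1792}{\theta}+1,
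\]
which is a contradiction.
\end{proof}

\subsection{Eliminating a constant fraction of the edges}

\begin{proposition}\label{prop:phase}
If $G$ has $m\ge16C_1d^2$ edges, then it has a connected reweighted minor $H$ with at most $(1-\theta/16)m$ edges and $\|A_H-I\|\le16C_1d^2/m$.
\end{proposition}

\begin{proof}
Define $\Pi$ and $U$ with respect to $G$, so that $U^TU=I$. One of $I-\Pi$ and $\Pi$ has rank at least $m/2$. Apply Theorem \ref{thm:ri} to it. We obtain a set $F$ of $k\ge\lfloor m/8\rfloor\ge m/16$ edges and a matrix $0\preceq T\preceq\frac78I$, where $T=\Pi_F$ in the first case and $T=I-\Pi_F$ in the second. Let $y$ be given by Lemma \ref{lem:coloring} for $U_F$ and $T$.

In the first case, multiply the weight of each $e\in F$ by $1-y_e$, deleting $e$ if $y_e=1$. Because $\|\Pi_F\|\le7/8$, the new Laplacian is at least $L_G/8$, so the graph stays connected. In the second case, multiply the resistance of each $e\in F$ by $1-y_e$, contracting $e$ if $y_e=1$. In either case at least $\theta k$ edges disappear. By Proposition \ref{prop:update}, Fact \ref{fact:limit}, and the continuity of $\mc A$ on the cube, $A_H=I\pm\mc A(y)$.
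\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small-error}]
While more than $m_0:=512C_1d^2/(\theta\ep)$ edges remain, apply Proposition \ref{prop:phase} to the current minor and the image of $\mc S$ in it. The edge counts decrease geometrically, so the relative errors of all steps sum to at most
\[
\frac{16C_1d^2}{m_0}\cdot\frac{16}{\theta}=\frac\ep2.
\]
The quadratic form of the final minor is therefore between $1-\ep/2$ and $e^{\ep/2}\le1+\ep$ times that of $G$.
\end{proof}

\section{Lower bounds}

In this section, we prove Theorem \ref{thm:lower}. Its main ingredient is the following family of examples.

\begin{lemma}\label{lem:hard}
Let $h,q\ge1$ and $b\ge2$ be integers. There are a graph $G$ of treewidth at most two and a subspace $\mc S$ of dimension at most $h^2b+(h+2)q$ with the following property. If
\[
(500b)^h\max\{\ep,q\ep^2\}\le1/128,
\]
then every $(\mc S,\ep)$-spectral subspace sparsifier for $G$ has at least $q^2b^h$ edges.
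\end{lemma}

\subsection{The graph and the subspace}

Take $q^2$ disjoint complete $b$-ary trees of depth $h$, and arrange them in a $q\times q$ array. Join every leaf to one additional vertex, the \emph{ground}. The resulting graph $G$ has treewidth at most two. Let $V_j$ be the set of vertices at depth $j$, so that $V_0$ consists of the roots and $|V_j|=q^2b^j$. We write $\E_j$ for the average over $V_j$, and $\avg_c$ for the average over the children $c$ of a vertex.

Let $\kappa_j:=(2/b)^j$. The edge from a vertex of $V_j$ to its parent has weight $\kappa_j$, and each edge at the ground has weight $\kappa_h$.

We specify a demand by its entries away from the ground; the entry at the ground makes the sum zero. For a root $u$, let $x_u:=\mathbf 1_u$. For any other tree vertex $u$, let
\[
x_u:=\mathbf 1_u-\tfrac12\mathbf 1_{\mathrm{parent}(u)}.
\]
Let $x^k:=\sum_{u\in V_k}x_u$. The subspace $\mc S$ is spanned by three families of vectors:
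\begin{itemize}
\item (Rows) For $0\le k\le h$ and each row of the array, the sum of $x_u$ over the vertices $u\in V_k$ in that row.
\item (Columns) For each column of the array, the sum of $x_u$ over the roots in that column.
\item (Branches) For $0\le j<k\le h$ and $1\le i\le b$, the sum $x^{k,j,i}$ of $x_u$ over those $u\in V_k$ whose ancestor in $V_{j+1}$ (possibly $u$ itself) is the $i$th child of its parent.
\end{itemize}
There are at most $h^2b+(h+2)q$ of these vectors, and their span contains every $x^k$.

Now give the edges of $G$ arbitrary positive weights, and let $L$ be the resulting Laplacian. Write $\ip{x}{x'}:=x^TL^+x'$. We write $\ip{\cdot}{\cdot}_0$ and $\|\cdot\|_0$ for the same form and its norm under the original weights.

For a tree vertex $v$, let $w_v$ be the weight of the edge to its parent, with $w_v=0$ at a root. Let $g_v$ be the effective conductance from $v$ to the ground through its own subtree. Put $\pi_v:=w_v+g_v$ and $p_v:=w_v/\pi_v$. For a leaf, $g_v$ is the weight of its edge to the ground. For any other vertex,
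\begin{equation}\label{eq:g}
g_v=\sum_{c\text{ child of }v}\pi_cp_c(1-p_c).
\end{equation}
Gaussian elimination from the leaves to the roots has pivots $\pi_v$, and it gives
\begin{equation}\label{eq:elim}
\ip{x}{x'}=\sum_v\frac{J_v(x)J_v(x')}{\pi_v},\qquad\text{where}\quad J_v(x):=x(v)+\sum_{c\text{ child of }v}p_cJ_c(x).
\end{equation}

Under the original weights, $g_v=\kappa_j$ on $V_j$ and $p_v=1/2$ away from the roots. The pivots are $\bar\pi_0:=1$ on $V_0$ and $\bar\pi_j:=2\kappa_j$ on $V_j$ for $j\ge1$. In that case $J_v(x_u)$ is $1$ if $v=u$ and $0$ otherwise. So the vectors $x_u$ are orthogonal under $\ip{\cdot}{\cdot}_0$, and
\[
\mc E_k:=\|x^k\|_0^2=q^2b^k/\bar\pi_k.
\]

We measure the distance from the original weights as follows. For $v\in V_j$, let $s_v:=\bar\pi_j/\pi_v$. Let $\xi_v:=p_v-1/2$, except that $\xi_v:=0$ at a root. Define
\[
\psi(s):=\min\{|s-1|,(s-1)^2\}\qquad\text{and}\qquad\dev_j:=\E_j[\psi(s)+\xi^2].
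\]

\begin{proposition}\label{prop:rigid}
Suppose that $|\ip xx-\ip xx_0|\le\ep\|x\|_0^2$ for all $x\in\mc S$. Then
\[
\dev_h\le(500b)^h\max\{\ep,q\ep^2\}.
\]
\end{proposition}

\subsection{Recovering the weights level by level}

We assume the hypothesis of Proposition \ref{prop:rigid} throughout this subsection. Since both forms are symmetric, it implies that
\begin{equation}\label{eq:bilinear}
|\ip x{x'}-\ip x{x'}_0|\le\ep\|x\|_0\|x'\|_0\qquad\text{for all }x,x'\in\mc S.
\end{equation}

We first describe the currents $J_v(x^k)$. They vanish below $V_k$ and equal $1$ on $V_k$. For $v\in V_j$ with $j<k$, we have $J_v(x^k)=b^{k-j}\sigma_v^k$, where
\[
\sigma_v^k:=\avg_ca_c^k\qquad\text{and}\qquad a_c^k:=\begin{cases}\xi_c&\text{if }c\in V_k,\\p_c\sigma_c^k&\text{otherwise.}\end{cases}
\]
All of the numbers $\sigma_v^k$ and $a_c^k$ lie in $[-1/2,1/2]$. For $j<k$, define
\[
\omega_j^k:=\frac{b^{k-j}\bar\pi_k}{\bar\pi_j}\qquad\text{and}\qquad\Lambda_j^k:=\sum_{i=0}^j\omega_i^k\,\E_i[s(\sigma^k)^2],
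\]
and let $\Lambda_{-1}^k:=0$. Explicitly, $\omega_j^k=2^{k-j}$ for $j\ge1$ and $\omega_0^k=2^{k+1}$. The vertices of $V_0\cup\dots\cup V_j$ contribute exactly $\mc E_k\Lambda_j^k$ to the sum \eqref{eq:elim} for $\ip{x^k}{x^k}$. In particular,
\begin{equation}\label{eq:energy}
\ip{x^k}{x^k}=\mc E_k\left(\E_ks+\Lambda_{k-1}^k\right).
\end{equation}

The induction tracks the nondecreasing sequence
\[
\Delta_j:=\max\Big\{\ep,\ \max_{0\le i\le j}\dev_i,\ \max_{0\le i\le j,\ i<k\le h}\Lambda_i^k/\omega_i^k\Big\}.
\]
The row and column vectors give the base case.

\begin{proposition}\label{prop:roots}
$\Delta_0\le\max\{\ep,q\ep^2\}$.
\end{proposition}

\begin{proof}
Fix $k$. Consider the $q\times q$ matrix of values of $\ip{\cdot}{\cdot}-\ip{\cdot}{\cdot}_0$ on pairs consisting of a row vector for $V_k$ and a column vector. By \eqref{eq:elim}, its entry at a root $v$ is $s_v-1$ if $k=0$, and $b^ks_v\sigma_v^k$ if $k\ge1$.

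Under $\ip{\cdot}{\cdot}_0$, the row vectors are orthogonal with squared norm $qb^k/\bar\pi_k$, and the column vectors are orthogonal with squared norm $q$. By \eqref{eq:bilinear}, the matrix has operator norm at most $\ep q(b^k/\bar\pi_k)^{1/2}$. Its squared Frobenius norm is thus at most $q^3\ep^2b^k/\bar\pi_k$. Dividing by the number of entries gives
\[
\E_0(s-1)^2\le q\ep^2\qquad\text{and}\qquad\E_0(s\sigma^k)^2\le\frac{q\ep^2}{b^k\bar\pi_k}\le\frac{q\ep^2}{4}\quad(k\ge1).
\]
The first bound gives $\dev_0\le q\ep^2$. Considering $s\ge1/2$ and $s<1/2$ separately shows that $s\sigma^2\le2(s\sigma)^2+\frac12(s-1)^2$ whenever $|\sigma|\le1/2$. So $\Lambda_0^k/\omega_0^k=\E_0[s(\sigma^k)^2]\le q\ep^2$.
\end{proof}

The branch vectors bound the currents that enter a level from its children.

\begin{proposition}\label{prop:branches}
For $0\le j<k\le h$, $\E_{j+1}(a^k)^2\le5b\Delta_j$. In particular, $\E_{j+1}\xi^2\le5b\Delta_j$.
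\end{proposition}

\begin{proof}
The vectors $x^{k,j,1},\dots,x^{k,j,b}$ sum to $x^k$ and are orthogonal under $\ip{\cdot}{\cdot}_0$. Therefore
\[
\sum_{i=1}^b\ip{x^{k,j,i}}{x^{k,j,i}}-\ip{x^k}{x^k}\le2\ep\,\mc E_k.
\]
Expand the left side using \eqref{eq:elim}. At a vertex $v$ below $V_j$, one of the currents $J_v(x^{k,j,i})$ equals $J_v(x^k)$ and the others vanish, so these terms cancel. The remaining terms of $\ip{x^k}{x^k}$ sum to $\mc E_k\Lambda_j^k$. At $v\in V_j$, we have $J_v(x^{k,j,i})=b^{k-j-1}a_c^k$, where $c$ is the $i$th child of $v$. Dropping the nonnegative terms of the first sum that come from above $V_j$, we obtain
\[
\frac{\omega_j^k}{b}\,\E_{j+1}[\hat s\,(a^k)^2]\le\Lambda_j^k+2\ep,
\]
where $\hat s$ is the value of $s$ at the parent. Since $\omega_j^k\ge2$, this gives $\E_{j+1}[\hat s(a^k)^2]\le2b\Delta_j$. Finally, $(a^k)^2\le2\hat s(a^k)^2+\psi(\hat s)$, because $\psi(\hat s)\ge1/4$ when $\hat s<1/2$. Hence $\E_{j+1}(a^k)^2\le(4b+1)\Delta_j$. The second statement is the case $k=j+1$.
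\end{proof}

This controls the ratio of the two conductances at each vertex. To control their sum, we need bounds on the means of $s-1$ and $\xi$ that are of order $\Delta_j$, rather than $\sqrt{\Delta_j}$.

\begin{proposition}\label{prop:means}
For $0\le j\le h$, we have $1-5\Delta_j\le\E_js\le1+\ep$ and $|\E_j\xi|\le7\Delta_j$.
\end{proposition}

\begin{proof}
The bounds on $\E_js$ follow from \eqref{eq:energy}, since $0\le\Lambda_{j-1}^j\le4\Delta_j$. For the last bound we may assume that $j\ge1$. Since $\ip{x^j}{x^{j-1}}_0=0$, inequality \eqref{eq:bilinear} gives $|\ip{x^j}{x^{j-1}}|\le\ep(\mc E_j\mc E_{j-1})^{1/2}$.

In the expansion \eqref{eq:elim} of $\ip{x^j}{x^{j-1}}$, the vertices below $V_{j-1}$ contribute nothing, and $V_{j-1}$ contributes $b\,\mc E_{j-1}\E_{j-1}[s\sigma^j]$. By Cauchy--Schwarz, the vertices above $V_{j-1}$ contribute at most
\[
(\mc E_j\Lambda_{j-2}^j\cdot\mc E_{j-1}\Lambda_{j-2}^{j-1})^{1/2}\le4\Delta_j(\mc E_j\mc E_{j-1})^{1/2}
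\]
in absolute value. Here we used $\Lambda_{j-2}^j\le\Lambda_{j-1}^j$. Since $\mc E_j\le b^2\mc E_{j-1}$, it follows that $|\E_{j-1}[s\sigma^j]|\le5\Delta_j$.

Whenever $|\sigma|\le1/2$, we have $|(s-1)\sigma|\le\psi(s)+\sigma^2$. Also $\E_{j-1}(\sigma^j)^2\le\E_j\xi^2$ by convexity. Therefore
\[
|\E_j\xi|=|\E_{j-1}\sigma^j|\le5\Delta_j+\dev_{j-1}+\dev_j\le7\Delta_j.\qedhere
\]
\end{proof}

We also use three elementary inequalities, which are verified in Appendix \ref{app:scalar}.

\begin{fact}\label{fact:scalar}
For $s>0$ and $\xi,\sigma\in[-1/2,1/2]$,
\begin{align}
s+\frac{1-4\xi^2}{s}-2&\ge\tfrac12\psi(s)-40\xi^2,\label{eq:s1}\\
\min\Big\{\frac{1-2\xi}{s},3\Big\}-1&\le(1-s)-2\xi+12(\psi(s)+\xi^2),\label{eq:s2}\\
s\sigma^2&\le32\big((\tfrac12+\xi)\sigma\big)^2+\tfrac12\psi(s)+8\xi^2.\label{eq:s3}
\end{align}
\end{fact}

\begin{proposition}\label{prop:scale}
For $0\le j<h$, $\E_{j+1}\psi(s)\le432b\Delta_j$.
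\end{proposition}

\begin{proof}
For $v\in V_j$, let $\gamma_v:=g_v/\kappa_j$. The definitions of $s_v$ and $\xi_v$, together with \eqref{eq:g}, give two expressions for it:
\[
\gamma_v=\frac{1-2\xi_v}{s_v}=\avg_c\frac{1-4\xi_c^2}{s_c}.
\]
We claim that
\[
\avg_c\big(\tfrac12\psi(s_c)-40\xi_c^2\big)\le\avg_cs_c+\min\{\gamma_v,3\}-2.
\]
If $\gamma_v\le3$, this is the average of \eqref{eq:s1} over the children of $v$. Otherwise it follows from $\psi(s)\le s+1$. Now average over $v$. By \eqref{eq:s2} and Proposition \ref{prop:means},
\[
\E_j\min\{\gamma,3\}-1\le(5+14+12)\Delta_j.
\]
Propositions \ref{prop:branches} and \ref{prop:means} then give
\[
\tfrac12\E_{j+1}\psi(s)\le200b\Delta_j+\ep+31\Delta_j\le216b\Delta_j.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
By Proposition \ref{prop:roots}, it suffices to show that $\Delta_{j+1}\le500b\Delta_j$ for $j<h$. Propositions \ref{prop:branches} and \ref{prop:scale} give $\dev_{j+1}\le437b\Delta_j$. For $k>j+1$, the same two propositions and \eqref{eq:s3} give
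\[
\E_{j+1}[s(\sigma^k)^2]\le(160+216+40)b\Delta_j.
\]
Since $\omega_j^k\le4\omega_{j+1}^k$,
\[
\frac{\Lambda_{j+1}^k}{\omega_{j+1}^k}\le\E_{j+1}[s(\sigma^k)^2]+\frac{4\Lambda_j^k}{\omega_j^k}\le418b\Delta_j.\qedhere
\]
\end{proof}

\subsection{Counting edges and choosing parameters}

\begin{proof}[Proof of Lemma \ref{lem:hard}]
Let $H$ be an $(\mc S,\ep)$-spectral subspace sparsifier for $G$. By Fact \ref{fact:limit}, for all sufficiently small $\tau$ the reweighting $G_\tau$ satisfies the hypothesis of Proposition \ref{prop:rigid} with error $2\ep$. Hence $\dev_h\le1/32$.

By Markov's inequality, at least half of the $q^2b^h$ leaves have $\psi(s)+\xi^2\le1/16$. At such a leaf, $|s-1|\le1/4$ and $|\xi|\le1/4$, so both incident edges have weight in $[\bar\pi_h/5,\bar\pi_h]$. For small $\tau$, this interval contains neither $\tau$ nor $1/\tau$. So both edges survive in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
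\textbf{A first bound.} We show that for all $d\ge1$ and $\ep\in(0,1)$,
\begin{equation}\label{eq:first}
N(d,\ep)=\Omega(\min\{d^2,d/\ep^2\}).
\end{equation}
Suppose that we glue several instances at one vertex and take the sum of their subspaces. A sparsifier for the result restricts to a sparsifier for each piece, so lower bounds add. Gluing single edges gives $N(d,\ep)\ge d$. This proves \eqref{eq:first} if $d<5$ or $\ep\ge\ep_0:=1/128000$.

Otherwise, apply Lemma \ref{lem:hard} with $h=1$, $b=2$, and $q=\lfloor\min\{d/5,\ep_0/\ep^2\}\rfloor\ge1$. The instance has dimension at most $5q$ and needs $2q^2$ edges. Gluing $\lfloor d/(5q)\rfloor$ copies gives $N(d,\ep)\ge dq/5$, which proves \eqref{eq:first}.

\textbf{The general bound.} By increasing $C$, we may assume that $d$ is larger than any fixed constant. Let
\[
h:=\Big\lceil\frac{4\log(1/\ep)}{\log d}\Big\rceil,\qquad\zeta:=\max\{\ep,d\ep^2\},\qquad\beta:=\frac{(128\zeta)^{-1/h}}{500}.
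\]
Then $1\le h\le d^{1/3}$ and $d^2/\zeta=\min\{d/\ep^2,d^2/\ep\}$. It suffices to prove that $N(d,\ep)\ge2^{-O(h)}d^2/\zeta$.

If $\beta<2$, then $1/\zeta\le128\cdot1000^h$. So $d^2/\zeta\le128\cdot1000^h\min\{d^2,d/\ep^2\}$, and \eqref{eq:first} gives the claim.

If $\beta\ge2$, let $b:=\lfloor\beta\rfloor$ and $q:=\lfloor d/(6h)\rfloor$. Since $b\le\ep^{-1/h}\le d^{1/4}$,
\[
h^2b+(h+2)q\le d^{11/12}+d/2\le d.
\]
Also $(500b)^h\max\{\ep,q\ep^2\}\le(500\beta)^h\zeta=1/128$. By Lemma \ref{lem:hard},
\[
N(d,\ep)\ge q^2b^h\ge\Big(\frac{d}{12h}\Big)^2\cdot\frac{1000^{-h}}{128\zeta}=2^{-O(h)}\frac{d^2}{\zeta}.
\]
All of the graphs used here have treewidth at most two.

\textbf{Zero error.} For $d\ge5$, take $b=2$, $q=1$, and $h=\lfloor\sqrt{d/5}\rfloor$. The dimension is at most $5h^2\le d$. A sparsifier with zero error is a sparsifier for every $\ep>0$, so by Lemma \ref{lem:hard} it has at least $2^h$ edges.
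\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tight}]
The upper bounds are Theorems \ref{thm:linear} and \ref{thm:small-error}. If $d$ is large in terms of $a$, then $d^{-a}\ge\exp(-d^{1/3})$, and Theorem \ref{thm:lower} matches them up to a factor of $C^{1+a}$. For the finitely many other values of $d$, both sides are bounded above and below in terms of $a$.
\end{proof}

\appendix

\section{Minors as limits of reweightings}\label{app:limit}

\begin{proof}[Proof of Fact \ref{fact:limit}]
Route the electrical flow for $x_H$ on the surviving edges of $G$. Complete it to a flow with demand $x$ by using the contracted edges inside each contracted set. This flow does not depend on $\tau$, and its energy in $G_\tau$ is $x_H^TL_H^+x_H+O(\tau)$. Since the electrical flow minimizes energy, this is an upper bound on $x^TL_{G_\tau}^+x$.

For the lower bound, lift the potentials $L_H^+x_H$ to a vector $f$ on $V(G)$ that is constant on each contracted set. Then
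\[
x^TL_{G_\tau}^+x\ge2x^Tf-f^TL_{G_\tau}f=x_H^TL_H^+x_H-O(\tau).\qedhere
\]
\end{proof}

\section{Scalar inequalities}\label{app:scalar}

\begin{proof}[Proof of Fact \ref{fact:scalar}]
\textbf{Inequality \eqref{eq:s1}.} If $s\ge1/4$, the left side equals $(s-1)^2/s-4\xi^2/s$, which is at least $\psi(s)/2-16\xi^2$. If $s<1/4$, then $\psi(s)\le1$, and there are two cases. When $\xi^2\le1/16$, the left side is at least $1$. When $\xi^2>1/16$, the left side is at least $-2$ and the right side is at most $-2$.

\textbf{Inequality \eqref{eq:s2}.} If $1/2\le s\le2$, then $\psi(s)=(s-1)^2$ and
\[
\frac{1-2\xi}{s}-1-(1-s)+2\xi=\frac{(s-1)^2+2\xi(s-1)}{s}\le4(s-1)^2+2\xi^2.
\]
Otherwise, the left side of \eqref{eq:s2} exceeds $(1-s)-2\xi$ by at most $s+2$. This is at most $12\psi(s)$, because $\psi(s)\ge1/4$ for $s<1/2$ and $\psi(s)=s-1$ for $s>2$.

\textbf{Inequality \eqref{eq:s3}.} If $s>2$, then $s\sigma^2\le s/4\le\psi(s)/2$. If $s\le2$ and $\xi<-1/4$, then $s\sigma^2\le1/2\le8\xi^2$. In the remaining case, $s\le2$ and $\frac12+\xi\ge\frac14$, so $s\sigma^2\le32((\frac12+\xi)\sigma)^2$.
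\end{proof}

\end{document}
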